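\documentclass[onecolumn,prl,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\step}[1]{\smallskip\textit{#1.}}

\begin{document}

\title{The jumps of the integrated density of states of the random graph
Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all discontinuities of the integrated density of states of the
Laplacian on the percolating cluster of a sparse random graph. At every
connectivity above the percolation threshold, there is a jump at $\Omega$ if
and only if $\Omega$ is a totally positive algebraic unit. The jumps are
therefore dense in $(0,\infty)$, as predicted by Aspelmeier and Zippelius, but
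there is none at $\Omega=2,3,4,\dots$. The proof also gives the height of each
jump and shows that eigenvectors of finite support account for all of it.
\end{abstract}

\maketitle

Sparse random matrices can have eigenvalues whose degeneracy is proportional
to the size of the system. We study these eigenvalues for the Laplacian
$(\Gamma\psi)(v)=\sum_{u\sim v}[\psi(v)-\psi(u)]$ of the random graph on $N$
nodes in which each bond is present independently with probability $2c/N$.
Finite clusters produce such degeneracies simply by occurring many times. The
question is which ones occur in the percolating cluster.

The replica treatment of this model goes back to Bray and Rodgers~\cite{BR},
and a recursion for the peaks due to finite clusters was found in
Ref.~\cite{BAHZ}. Aspelmeier and Zippelius~\cite{AZ} separated off the density
of states of the percolating cluster (DSPC) and argued that it has a dense set
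of peaks, located at the poles of that recursion. As they point out, their
argument uses a continuity assumption which fails, and they supported the
conclusion numerically. Rigorous work on the Laplacian density of states has
dealt with its lower edge~\cite{KKM,HMT}. More is known for the adjacency
matrix (see Ref.~\cite{Bor} for a review). Its peaks lie at all totally real
algebraic integers~\cite{S1}, the weight at zero is known~\cite{BG,BLS}, the
other weights have a geometric description~\cite{S2}, and there is an
absolutely continuous part throughout the percolating regime~\cite{BCS}. For
that matrix, finite and percolating clusters have the same peaks, because two
copies of any finite tree hanging from one node carry an antisymmetric
eigenvector~\cite{KE,CCFST,KP}.

For the Laplacian the answer is different. Recall that $\Omega$ is a
\emph{totally positive unit} if it is a root of a monic integer polynomial with
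constant term $\pm1$ whose roots are all real and positive. We show first that
the poles of the recursion are exactly these numbers. Second, we show that the
DSPC has a peak at every pole and nowhere else. The main difficulty in the
second part is to exclude peaks due to eigenvectors of infinite support. On
amenable graphs this follows by comparing surface with volume~\cite{Ves}. That
argument is not available here, and locally treelike graphs can indeed have
other peaks.

\medskip
{\bf Model and symmetry}: Put $d=2c$. Seen from a random node, the graph
converges locally to the Galton--Watson tree $\cT$ with root $o$ and
Poisson$(d)$ offspring. For $d>1$, the largest cluster converges locally in
probability to $\cT$ conditioned to be infinite~\cite{vdH}. On any locally
finite graph, $\Gamma$ is essentially self-adjoint on the functions of finite
support~\cite{Web}, so its domain is
$\{\psi\in\ell^2:\Gamma\psi\in\ell^2\}$. Local convergence implies weak
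convergence of the eigenvalue distribution to the averaged spectral measure at
the root~\cite{BL}. We write $\mu_d$ for this average over $\cT$. The DSPC
$\mu^{\rm perc}$ is the same average conditioned on $\cT$ being infinite.

For $d>1$, define $d^*=2c^*<1$ by
\begin{equation}
x:=de^{-d}=d^*e^{-d^*}.
\end{equation}
The tree $\cT$ is finite with probability $d^*/d$, and on that event it is a
Poisson$(d^*)$ Galton--Watson tree. This gives the decomposition of
Ref.~\cite{AZ},
\begin{equation}\label{sym}
(d-d^*)\,\mu^{\rm perc}=d\,\mu_d-d^*\mu_{d^*}.
\end{equation}

We also use that $\cT$ is unimodular, i.e., it obeys the mass transport
principle $\EE\sum_vf(\cT,o,v)=\EE\sum_vf(\cT,v,o)$ for nonnegative $f$
invariant under isomorphisms. Two standard consequences of unimodularity are
needed~\cite{AL}. A property which holds almost surely at the root holds almost
surely at all nodes. Also, a unimodular random graph which is connected and
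infinite has mean degree at least $2$. The latter applies to the component of
the root in an invariantly defined subgraph, conditioned to be infinite.

\medskip
{\bf Density of states}: Let
$\Delta^{\rm perc}(\Omega)=\mu^{\rm perc}((-\infty,\Omega])$ be the integrated
DSPC, and let $J(\Omega)=\mu^{\rm perc}(\{\Omega\})$ be its jump at $\Omega$.
From now on $\Omega$ is a fixed real number.

A \emph{grounded tree} $(t,k)$ is a finite tree $t$ with an integer $k_v\ge0$
at each node. One should think of $k_v$ bonds joining $v$ to nodes of zero
amplitude. We call $(t,k)$ \emph{resonant} if $\Gamma_t+{\rm diag}(k)$ has an
eigenvector with eigenvalue $\Omega$ and no vanishing entry. These are the
Laplacian counterparts of the prime trees of Ref.~\cite{S2}; compare the
cut-trees of Ref.~\cite{BK}. Define power series with nonnegative coefficients
by
\begin{equation}\label{R}
R(y)=\sum_{n\ge1}\frac{x^n}{n!}
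\sum_{\substack{(t,k)\ {\rm resonant}\\ {\rm on}\ \{1,\dots,n\}}}
\prod_{v=1}^n\frac{y^{k_v}}{k_v!},
\qquad \eta(y)=R'(y).
\end{equation}
Their convergence at the arguments we need is part of the proof.

\medskip
\textbf{Theorem 1.} \textit{Let $c>1/2$.}

(a) \textit{$J(\Omega)>0$ if and only if $\Omega$ is a totally positive unit.}

(b) \textit{For $d^*\le\delta\le d$, let $y(\delta)$ be the smallest
nonnegative solution of $y=\delta(1-e^{-\eta(y)})$, and put
$\eta_\delta=\eta(y(\delta))$. Then}
\begin{equation}\label{J}
J(\Omega)=\frac1{d-d^*}\int_{d^*}^{d}
\left(\eta_\delta-1+e^{-\eta_\delta}\right){\rm d}\delta .
\end{equation}

(c) \textit{Almost surely, the eigenvectors of finite support are dense in the
kernel of $\Gamma-\Omega$ on $\ell^2(\cT)$.}

\medskip
{\bf Finite trees}: Give a grounded tree a root $o$ and compute, starting from
the leaves,
\begin{equation}\label{rec}
z_v=h\Big(k_v+\sum_{i\ {\rm child\ of}\ v}z_i-\Omega\Big),
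\qquad h(s)=\frac{s}{1+s},\quad h(-1)=\infty .
\end{equation}
For $k=0$ this is the recursion of Refs.~\cite{BAHZ,AZ}. The rooted tree is
\emph{admissible} if $z_v$ is finite for all $v\ne o$, and $z_o$ is then its
\emph{value}. Note that $h(s)\neq1$ for real $s$.

If $\psi$ has no zero, the eigenvalue equation at $v\ne o$ is exactly
Eq.~\eqref{rec} with $z_v=1-\psi(v)/\psi({\rm parent\ of\ }v)$. Conversely, this
relation defines such a $\psi$ on any admissible tree. Hence $(t,k)$ is resonant
if and only if it is admissible with value $0$. Likewise, it becomes resonant on
raising $k_o$ by one if and only if it is admissible with value $\infty$.

Give each isomorphism class of rooted grounded trees the weight
\begin{equation}\label{weight}
\frac{x^{|t|}}{|{\rm Aut}(t,k,o)|}\prod_v\frac{y^{k_v}}{k_v!}.
\end{equation}
Differentiating Eq.~\eqref{R} selects a root and lowers $k_o$ by one. Thus
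$\eta(y)$ is the total weight of the admissible classes of value $\infty$. Let
$\nu(y)$ be the total weight of those of finite value. An admissible tree
consists of a root, a number $k_o$, and a multiset of admissible trees of finite
value. Therefore
\begin{equation}\label{Y}
Y(y):=\eta(y)+\nu(y)=x\,e^{y+\nu(y)}.
\end{equation}

The next theorem decides when $\eta(0)>0$.

\medskip
\textbf{Theorem 2.} \textit{The following are equivalent.}

(1) \textit{$\Omega$ is a totally positive unit.}

(2) \textit{Some admissible rooted tree with $k=0$ has value $\infty$.}

(3) \textit{$\Omega$ is a multiple Laplacian eigenvalue of some finite tree.}

\medskip
Let $P_o$ be the projection on the root. If (2) holds, $\Gamma_t+P_o$ has an
eigenvector with eigenvalue $\Omega$. Attach three copies of $t$ by their roots
to a new node. Multiples of this vector on the three copies, with coefficients
of sum zero, are Laplacian eigenvectors. This gives (3).

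The step from (3) to (1) is a classical determinant argument,
cf.\ Ref.~\cite{GMS}. Some eigenvector vanishes at a node, so it restricts to an
eigenvector of $\Gamma_t+P_o$ on a branch $t$ at that node. We have
$\Gamma_t+P_o=EE^T$, where $E$ is the incidence matrix of $t$ with one extra
bond at the root. In a suitable ordering $E$ is triangular with unit diagonal.
So $\Gamma_t+P_o$ is a positive definite integer matrix of determinant $1$, and
(1) follows.

The new implication is that (1) gives (2). The idea of studying sums of tree
values and proving that they are closed under negation comes from Salez's work
on the adjacency matrix~\cite{S1}.

Suppose that (1) holds and (2) fails. By induction on the size, every rooted
tree with $k=0$ is then admissible and has a finite value, which lies in
$K=\QQ(\Omega)$. Let $Z\subset K$ be the set of finite sums of these values,
including $0$. By Eq.~\eqref{rec},
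\begin{equation}
g(s):=h(s-\Omega)=\frac{s-\Omega}{s+1-\Omega}
\end{equation}
maps $Z$ into $Z$. Since $g(0)$ is finite, $\Omega\ne1$. The conjugates
$\Omega_1,\dots,\Omega_r$ of $\Omega$ are therefore irrational. They define an
embedding of $K$ in $\RR^r$. We write $\cO$ for the ring of integers of $K$ and
reach a contradiction in four steps.

\step{Step 1: $Z$ is dense in $\RR^r$}
The closure $\overline Z$ is closed under addition. It is also closed under $g$,
acting by $s_i\mapsto h(s_i-\Omega_i)$, wherever no denominator vanishes. All
coordinates of $g(0)$ are nonzero, so $g(m\,g(0))\to{\bf1}=(1,\dots,1)$ as
$m\to\infty$. Thus $m{\bf1}\in\overline Z$ for all integers $m\ge0$.

Fix $j$ and put $q=g(\lfloor\Omega_j\rfloor{\bf1})\in\overline Z$. The
coordinates of $q$ are irrational and distinct, and $q_j<0$. Given a real
$a\ne1$, choose $s_0$ with $h(s_0-\Omega_j)=a$. Since $q_j$ is negative and
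irrational, there are positive integers $l,m\to\infty$ with $lq_j+m\to s_0$. For
$i\ne j$ we then have $|lq_i+m|\to\infty$. Hence $g(lq+m{\bf1})$ tends to the
vector with $a$ in position $j$ and $1$ elsewhere. Sums of $r$ such vectors, one
for each $j$, are dense in $\RR^r$.

\step{Step 2: $Z$ is a group}
Let $0\ne s\in Z$. By Step 1, $Z$ contains a basis of $\RR^r$ in which $-s$ has
positive coefficients. This is also a $\QQ$-basis of $K$, so the coefficients
are rational. Hence $-ls\in Z$ for some integer $l\ge1$, and
$-s=-ls+(l-1)s\in Z$. Since the group $Z$ contains a $\QQ$-basis of $K$, it
contains $M\cO$ for some integer $M\ge1$.

\step{Step 3: $\Omega\in Z$}
The map $g$ has the matrix
\[
A=\begin{pmatrix}1&-\Omega\\1&1-\Omega\end{pmatrix}\in SL_2(\cO),
\qquad
A^{-1}=\begin{pmatrix}1-\Omega&\Omega\\-1&1\end{pmatrix}.
\]
The ring $\cO/M\cO$ is finite, so $A^l\equiv A^{-1}$ modulo $M\cO$ for some
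$l\ge1$. Applying $g$ to $0$ a total of $l$ times gives $a/b\in Z$, where
$a,b\in\cO$, $a\equiv\Omega$ and $b\equiv1$. Write the norm of $b$ as $bb'$. The
factor $b'\in\cO$ is the product of the images of $b$ under the other
embeddings, so $b'\equiv1$ too. The norm is a rational integer, and hence
$ab'=(bb')(a/b)\in Z$. Since $ab'-\Omega\in M\cO\subset Z$, we get
$\Omega\in Z$.

\step{Step 4: reduction modulo a prime}
By Steps 2 and 3, both $h(s)=g(s+\Omega)$ and $h^{-1}(s)=-h(-s)$ map $Z$ into
$Z$. In particular $-1\notin Z$. For each $s\in Z$, the map
$u\mapsto h(s+u)-h(s)$ is then a permutation of $Z$. In the variable $w=1/u$ it
reads
\begin{equation}\label{aff}
w\mapsto(1+s)^2w+(1+s).
\end{equation}
So these affine maps permute $W=\{1/u:u\in Z\}\subset K\cup\{\infty\}$, a set
which does not contain $0$.

The translations by elements of $K$ which preserve $W$ form an additive group
$\Lambda$. Taking $s=0$ shows that $1\in\Lambda$. Conjugating a translation by
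the map \eqref{aff} or its inverse shows that
$(1+s)^{\pm2}\Lambda\subset\Lambda$. Thus $\Lambda$ contains the ring $B$
generated by all $(1+s)^{\pm2}$ with $s\in Z$. This ring contains
$(1+\Omega)^2-(1-\Omega)^2=4\Omega$. If it were a field, it would contain
$-1/\Omega$, and translating $1/\Omega\in W$ would give $0\in W$. Hence $B$ is
not a field.

By Chevalley's extension theorem, a subring of $K$ which is not a field lies in
a valuation ring different from $K$. Such a ring is the localisation of $\cO$ at
a nonzero prime ideal $\mathfrak p$. Every $1+s$ with $s\in Z$ is therefore a
unit at $\mathfrak p$. We may thus reduce $Z$ modulo $\mathfrak p$, and obtain
an additive subgroup of a finite field, of characteristic $p$ say, which $h$ maps
into itself. This subgroup is not zero, because it contains the residue of the
unit $\Omega$. Its order is therefore $p^e$ with $e\ge1$. Since
$1/h(s)=1/s+1$, the reciprocals of its $p^e-1$ nonzero elements are permuted by
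$w\mapsto w+1$. Every orbit of this map has $p$ elements, so $p$ divides
$p^e-1$. This contradiction proves Theorem~2.

\medskip
{\bf Percolating regime}: We now compute $\mu_d(\{\Omega\})$ for arbitrary
$d>0$, with $x=de^{-d}$, and then apply Eq.~\eqref{sym}. The computation is done
for two classes $\cF$ of real functions at once: those of finite support, and
those in $\ell^2$. Let $\Pi$ be the projection on the closure of the space of
$\Omega$-eigenvectors in $\cF$, and put $m_\cF=\EE\,\Pi_{oo}$. Then
\begin{equation}\label{mono}
m_{\rm fin}\le m_{\ell^2}=\mu_d(\{\Omega\}).
\end{equation}

\step{The recursion on an infinite tree}
Let $T$ be a locally finite tree with root $o$. Call $\psi\in\cF$ a
\emph{solution} if $(\Gamma_T-\Omega)\psi$ vanishes away from $o$. Then
$(\Gamma_T+P_o-\Omega)\psi=\psi_*e_o$, where $e_o$ is the unit vector at $o$.
The number $\psi_*$ is the amplitude which a parent of $o$ would need to have.
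Self-adjointness gives $\psi_*\phi(o)=\phi_*\psi(o)$ for any two solutions. The
pairs $(\psi(o),\psi_*)$ therefore form either a line or the zero space. In the
first case put $z(T)=1-\psi(o)/\psi_*\in\RR\cup\{\infty\}$. In the second case
$z(T)$ is undefined. We call $T$ a \emph{pole} if $z(T)=\infty$.

A function is a solution on $T$ exactly when its restriction to each branch $T_i$
at the root is a solution with parent amplitude $\psi(o)$. In that case
$\psi_*=(1-\Omega)\psi(o)+\sum_i[\psi(o)-\psi(i)]$. There are three
possibilities.
\begin{itemize}
\item[(i)] Some $T_i$ is a pole. Then $\psi(o)=0$ and $\psi_*$ is arbitrary, so
$z(T)=1$.
\item[(ii)] All $z(T_i)$ are defined and finite. Then $\psi(o)$ is arbitrary and
$z(T)=h(\sum_iz(T_i)-\Omega)\ne1$.
\item[(iii)] No $T_i$ is a pole and some $z(T_i)$ is undefined. Then $\psi(o)$
and all $\psi(i)$ vanish, so $z(T)$ is undefined.
\end{itemize}
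In case (ii), define the \emph{block} of $T$ recursively as the root together
with the blocks of the branches with $z(T_i)\neq1$. At each node $v$ of the
block, let $k_v$ count the branches with $z=1$. A finite block is an admissible
grounded tree of value $z(T)$.

\step{Blocks and their boundary}
This step adapts the mass transport argument of Salez~\cite{S2}. We include it
because we need it for the Laplacian and for both classes $\cF$.

For neighbours $u,v$ in $\cT$, let $T_{u\to v}$ be the branch at $v$ which is
rooted at $u$, and put $z_{u\to v}=z(T_{u\to v})$. When this is finite, let
$\beta_{u\to v}$ be the infimum of $\|\psi\|^2$ over the solutions on that branch
with $\psi_*=1$. Let $S=\{v:\Pi_{vv}>0\}$. Equivalently, $v\in S$ if $\cT$,
rooted at $v$, has $z=0$. Let $U$ be the set of nodes with at least two pole
branches. By (i), $U$ and $S$ are disjoint.

For $v\in S$, the number $1/\Pi_{vv}$ is the infimum of $\|\psi\|^2$ over the
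eigenvectors in $\cF$ with $\psi(v)=1$. The branches can be minimised
separately, so $1/\Pi_{vv}=1+\sum_{u\sim v}\beta_{u\to v}$. With
$f(v,u)=\Pi_{vv}\beta_{u\to v}$, this becomes
\begin{equation}\label{f0}
\Pi_{vv}=1-\sum_{u\sim v}f(v,u),\qquad v\in S.
\end{equation}

Let $u$ be a neighbour of $v\in S$, and suppose first that
$\gamma=1-z_{u\to v}\ne0$. Every eigenvector has $\psi(u)=\gamma\psi(v)$, so
$u\in S$ and $\Pi_{uu}=\gamma^2\Pi_{vv}$. Minimising on the two sides of the bond
gives $1/\Pi_{vv}=\beta_{u\to v}+\gamma^2\beta_{v\to u}$, that is,
\begin{equation}\label{f1}
f(v,u)+f(u,v)=1 .
\end{equation}

Suppose next that $z_{u\to v}=1$. Then $z_{v\to u}=h(-1)=\infty$, and by (i) the
node $u$ has another pole branch. So $u\in U$. Conversely, if $u\in U$, then
$z_{u\to v}=1$ for all neighbours $v$, and $v\in S$ exactly when $T_{v\to u}$ is
a pole. Let $v_1,v_2,\dots$ be these neighbours. Let $\rho_i$ be the infimum of
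$\|\psi\|^2$ over the solutions on $T_{v_i\to u}$ with $\psi(v_i)=1$. Minimising
$\sum_{j\ne i}\rho_ja_j^2$ subject to $\sum_{j\ne i}a_j=-1$ gives
$1/\beta_{u\to v_i}=\sum_{j\ne i}\rho_j^{-1}$. Also
$1/\Pi_{v_iv_i}=\rho_i+\beta_{u\to v_i}$. Therefore
\begin{equation}\label{f2}
f(v_i,u)=\frac{\rho_i^{-1}}{\sum_j\rho_j^{-1}},\qquad\sum_if(v_i,u)=1 .
\end{equation}
The two cases also show that the component $C(v)$ of $v$ in $S$ is the block of
$\cT$ rooted at $v$.

Let $I$ be the event that $o\in S$ and $C(o)$ is infinite, and let $\deg_S$
count neighbours in $S$. Mass transport and Eqs.~\eqref{f0} and \eqref{f1} give
\[
\EE[\deg_S(o);I]=2\,\EE\Big[\sum_{u\sim o,\,u\in S}f(o,u);I\Big]
\le2\,\EE[1-\Pi_{oo};I].
\]
If $\PP(I)>0$, the infinite components would have mean degree less than $2$,
which is impossible. So all components of $S$ are almost surely finite. It
follows that a pole almost surely has a finite block. Otherwise, with positive
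probability the root would have two pole branches with infinite blocks, and these
blocks would lie in $S$.

Now average Eq.~\eqref{f0}, using mass transport with Eqs.~\eqref{f1} and
\eqref{f2}. Since a finite tree has one more node than it has bonds, we obtain
\begin{equation}\label{count}
m_\cF=\EE\big[1-\tfrac12\deg_S(o);\,o\in S\big]-\PP(o\in U)
=\EE\big[|C(o)|^{-1};\,o\in S\big]-\PP(o\in U).
\end{equation}

\step{Reduction to one unknown}
Put $y=y_\cF=d\,\PP(z(\cT)=1)$. The branches at the root form a Poisson process
whose intensity is $d$ times the law of $\cT$. For an admissible class $\tau$,
let $p_\tau$ be the probability that case (ii) holds with block $\tau$. If $\tau$
has $n_\sigma$ branches of class $\sigma$ at its root, then
\[
d\,p_\tau=de^{-d}\,\frac{y^{k_o}}{k_o!}
\prod_\sigma\frac{(d\,p_\sigma)^{n_\sigma}}{n_\sigma!}.
\]
By induction, $d\,p_\tau$ is the weight \eqref{weight}. Consequently the first
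term on the right of Eq.~\eqref{count} is $R(y)/d$, and the number of pole
branches at the root is Poisson with mean $\eta(y)$. Rule (i), and the fact that
(i) and (ii) exclude each other, now give
\begin{equation}\label{fix}
y=d\,(1-e^{-\eta(y)}),\qquad Y(y)\le d-y .
\end{equation}
In particular, $R$, $\eta$ and $\nu$ converge on $[0,y_\cF]$. Moreover
$\PP(o\in U)=1-e^{-\eta}-\eta e^{-\eta}$, so Eq.~\eqref{count} becomes
\begin{equation}\label{Phi}
d\,m_\cF=\Phi(y_\cF,d),\qquad
\Phi(y,\delta):=R(y)-y-(\delta-y)\ln(1-y/\delta).
\end{equation}

\step{Finite support selects the smallest solution}
Let $y^{(l)}/d$ be the probability that $\cT$ has a solution supported within
distance $l$ of the root with $\psi(o)=0\ne\psi_*$. Then $y^{(0)}=0$ and
$y^{(l)}\uparrow y_{\rm fin}$. Such a solution is nonzero at the root of some
pole branch, and hence on the whole block of that branch. Each branch with $z=1$
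hanging from this block then carries a solution of the same kind, of depth at
most $l-1$. Repeating the Poisson computation with this restriction gives
\[
y^{(l)}\le d\,\big(1-e^{-\eta(y^{(l-1)})}\big).
\]
By induction, $y^{(l)}$ is bounded by every nonnegative solution of the equation
in \eqref{fix}. So $y_{\rm fin}$ is the smallest solution, $y(d)$.

\step{Infinite support adds nothing}
We need two elementary inequalities. Differentiating Eq.~\eqref{Y} gives
$\eta'=Y-(1-Y)\nu'$, so
\begin{equation}\label{e1}
\eta'\le Y\quad\text{whenever }Y\le1 .
\end{equation}
Next, for $X>0$,
\begin{equation}\label{e2}
0<Y<1\ \text{ and }\ Ye^{-Y}\le Xe^{-X}\quad\text{imply}\quad XY<1 .
\end{equation}
Indeed, $X\ge1/Y$ would give $Xe^{-X}\le Y^{-1}e^{-1/Y}<Ye^{-Y}$, because
$2\ln(1/Y)<1/Y-Y$.

Write $y_0=y_{\rm fin}$ and $y_1=y_{\ell^2}$, so that $y_0\le y_1$. For
$0\le y<y_1$, put $X=d-y$ and
\[
F(y)=\partial_y\Phi(y,d)=\eta(y)+\ln(1-y/d).
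\]
The zeros of $F$ are the solutions of the equation in \eqref{fix}. Since $Y$ is
increasing, the inequality in \eqref{fix} at $y_1$ and Eq.~\eqref{Y} give
\begin{equation}\label{key}
Y<X,\qquad Ye^{-Y}=xe^{y-\eta}=Xe^{-X}e^{-F}.
\end{equation}
At a zero of $F$, the numbers $X$ and $Y$ are thus related just as $2c$ and
$2c^*$ are. In particular $Y<1$, and \eqref{e1} and \eqref{e2} give
\[
F'=\eta'-1/X\le Y-1/X<0 .
\]

Suppose that $y_0<y_1$. We have $F(y_0)=0$, and $F$ has negative slope at each of
its zeros in $[0,y_1)$. Hence $F<0$ on all of $(y_0,y_1)$, and
$\Phi(y_1,d)<\Phi(y_0,d)$. By Eq.~\eqref{Phi} this contradicts
Eq.~\eqref{mono}. Therefore $y_0=y_1$, and
\begin{equation}\label{mass}
d\,\mu_d(\{\Omega\})=d\,m_{\rm fin}=\Phi(y(d),d).
\end{equation}
The difference of the two projections $\Pi$ is itself a projection. Its diagonal
vanishes almost surely at the root, and hence at all nodes. So it is zero, which
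proves Theorem~1(c).

\step{Subtraction of the finite clusters}
The series $R$ depends on $d$ only through $x$, so it is the same for $d$ and
$d^*$. For $d>1$, Eqs.~\eqref{sym} and \eqref{mass} give
\begin{equation}\label{diff}
(d-d^*)\,J(\Omega)=\Phi(y(d),d)-\Phi(y(d^*),d^*).
\end{equation}

If $\Omega$ is not a totally positive unit, then $\eta(0)=0$ by Theorem~2. Hence
$y(\delta)=0$ and $\eta_\delta=0$ for every $\delta$. Both terms in
Eq.~\eqref{diff} equal $R(0)$, so $J(\Omega)=0$ and Eq.~\eqref{J} holds.

If $\Omega$ is a totally positive unit, then $\eta(0)>0$ by Theorem~2. Hence
$y_0>0$ and $F>0$ on $[0,y_0)$. On this interval Eq.~\eqref{key} forces $Y<1$,
since $se^{-s}$ decreases for $s\ge1$. Consider
\[
\delta(y)=\frac{y}{1-e^{-\eta(y)}},\qquad0\le y\le y_0 .
\]
This continuous function starts at $0$, first reaches $d^*$ at $y(d^*)$, and
first reaches $d$ at $y_0$. Whenever $d^*\le\delta(y)<d$, we have
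$\delta e^{-\delta}\ge x$. The number $\tilde X=\delta-y=\delta e^{-\eta}$ then
satisfies
$\tilde Xe^{-\tilde X}=\delta e^{-\delta}e^{y-\eta}\ge Ye^{-Y}$. By \eqref{e1}
and \eqref{e2},
\[
\delta'(y)=\frac{1-\tilde X\eta'}{1-e^{-\eta}}>0 .
\]
So $\delta(y)$ increases strictly from $d^*$ to $d$ on $[y(d^*),y_0]$, and its
inverse is $y(\delta)$. Along this curve $\partial_y\Phi=0$, while
\[
\partial_\delta\Phi=-\ln(1-y/\delta)-y/\delta
=\eta_\delta-1+e^{-\eta_\delta}.
\]
Integration turns Eq.~\eqref{diff} into Eq.~\eqref{J}. The integrand is positive
because $\eta_\delta\ge\eta(0)>0$. This completes the proof of Theorem~1.

\medskip
{\bf Discussion}: The set of jumps does not depend on $c$. It is dense in
$(0,\infty)$, since the squares of the units of a totally real cubic field
already form a multiplicative group of rank two. The only rational jump is at
$\Omega=1$. The quadratic ones are at $(m\pm\sqrt{m^2-4})/2$ with
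$m=3,4,\dots$. The prominent steps seen in Ref.~\cite{AZ}, at $1$ and
$(3\pm\sqrt5)/2$, are the first members of this list. Each integer $m\ge2$ is an
eigenvalue of the star with $m$ nodes and hence a peak of the full density of
states, yet $\Delta^{\rm perc}$ is continuous there.

This continuity depends on the randomness of the graph. Take a connected cubic
graph on $n$ nodes, of arbitrarily large girth, and insert a new node in each
bond. A vector supported on the $3n/2$ new nodes is an eigenvector with
$\Omega=2$ as soon as it satisfies $n$ linear conditions, one at each old node.
At least one fifth of all eigenvalues of this graph thus equal $2$. For the
random graph, Eq.~\eqref{key} rules out such collective degeneracies.

The number $J(\Omega)$ also describes exact degeneracies at finite $N$. The
multiplicity of $\Omega$ on the largest cluster, divided by the size of that
cluster, tends to $J(\Omega)$ in probability. The upper bound follows from weak
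convergence. For the lower bound, write the multiplicity as $\sum_v\Pi_{vv}$ and
bound each term below by keeping only the eigenvectors supported within distance
$l$ of $v$. The result is a bounded local function of $v$, so its average
converges as $N\to\infty$. By Theorem~1(c), the limit increases to $J(\Omega)$ as
$l\to\infty$.

We have no closed form for $R$, but Eq.~\eqref{J} gives explicit estimates. For a
totally positive unit, let $n$ be the smallest size of a tree in Theorem~2(2),
and let $\kappa$ be the sum of $1/|{\rm Aut}|$ over such rooted trees of size
$n$. Then $\eta_\delta\ge\eta(0)\ge\kappa x^n$, so
\begin{equation}
J(\Omega)\ge\kappa x^n-1+e^{-\kappa x^n}.
\end{equation}
In particular, no jump closes as $c\downarrow1/2$.

This bound is sharp at large connectivity. On $[0,y_0]$ we have $\nu\le Y\le1$,
so $\eta\le Y\le xe^{1+y}$. If $y_0>1$, then $1\le d\,\eta(1)\le e^2xd$, which is
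false for large $d$. So $\eta'\le e^2x$ on $[0,y_0)$. Together with
$y(\delta)\le d\,\eta_\delta$, this gives
$\eta(0)\le\eta_\delta\le\eta(0)+e^2xd\,\eta_\delta$. Since
$\eta(0)=\kappa x^n+O(x^{n+1})$, we find, for fixed $\Omega$ and $c\to\infty$,
\begin{equation}
J(\Omega)=\tfrac12\kappa^2\,(2c\,e^{-2c})^{2n}
\left[1+O(c^2e^{-2c})\right].
\end{equation}
For example, $J(1)\sim2c^2e^{-4c}$ and $J((3\pm\sqrt5)/2)\sim8c^4e^{-8c}$. This
rapid decay is consistent with the nearly smooth curve reported in
Ref.~\cite{AZ} for $c=2$.

Finally, every open interval of positive energies contains a positive density of
eigenvectors of finite support on the percolating cluster. There is therefore no
interval with extended states only, and no mobility edge in the strict sense
discussed in Ref.~\cite{AZ}. Our results do not address the continuous part of
the DSPC, within which a localisation transition may still occur.

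\end{document}
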